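\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\claim}[2]{\medskip\noindent{\it Claim #1. #2}\par\smallskip}
\def\<{\langle}
\def\>{\rangle}
\def\va{\varphi}

\begin{document}

\title{Global extensions of submanifolds:\\ the conformally flat and the convex cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact conformally flat Euclidean submanifold of dimension $n$ and codimension $p\le n-3$ is the conformal boundary of a convex cocompact hyperbolic manifold, and that its immersion is the boundary value of an isometric immersion of that manifold into hyperbolic space. For Kleinian manifolds this remains true in codimension $n-2$, and it fails in codimension $n-1$. The isometric counterpart generalizes Cohn-Vossen's rigidity theorem: every isometric immersion of an ovaloid of $\R^{n+1}$ into $\R^{2n-1}$ extends uniquely to an isometric immersion of the convex body. The extensions are locally $C^{1,1}$, and no genericity or constant rank assumption is made.
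\end{abstract}

\section{Introduction}

Two immersions of a manifold $M^n$ that induce the same metric, or conformal metrics, are said to {\it extend} if they are restrictions of two immersions of a manifold of larger dimension that are related in the same way. Dajczer and Florit \cite{df2} in the isometric case, and Florit and Tojeiro \cite{ft} in the conformal one, showed that in low codimension a pair that extends nowhere must be ruled by affine subspaces or by round spheres.

These results are local, and hold along the components of an open dense subset where several bundles have constant rank. Even for compact $M^n$, the theorems of Dajczer and Gromoll \cite{dg} and of Florit and Guimar\~aes \cite{fg} give extensions only along such components. There may be infinitely many of them, and the theory does not say whether the pieces fit together.

The most studied conformal pairs consist of a conformally flat submanifold $f\colon M^n\to\R^{n+p}$ and a conformal chart. For $p\le n-3$ their local structure, again on an open dense subset, was found in \cite{df1}; see also Corollary~6 in \cite{ft}. In the same range, Moore \cite{m2} proved that a compact $M^n$ has the homotopy type of a complex without cells of dimension $k$ for $p<k<n-p$. This is no restriction if $2p\ge n-1$, and it leaves the conformal structure undetermined. For hypersurfaces with $n\ge4$, the topology was determined by do Carmo, Dajczer and Mercuri \cite{cdm}, and Pinkall \cite{pi} proved that $M^n$ is conformally a classical Schottky manifold.

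\medskip

In this paper we construct a single global extension, which fills in the whole submanifold, for conformally flat submanifolds and for isometric deformations of ovaloids. Some definitions are needed for the statements. Manifolds are connected, and maps are $C^\infty$ unless another regularity is specified.

We regard $\Sp^m=\R^m\cup\{\infty\}$ as the ideal boundary of hyperbolic space $\Hy^{m+1}$. A conformal manifold is {\it Kleinian} if it has the form $\Omega/\Gamma$, where $\Omega\subset\Sp^n$ is open and connected and $\Gamma$ is a group of M\"obius transformations acting freely and properly discontinuously on $\Omega$. A discrete M\"obius group $\Gamma$, with limit set $\Lambda(\Gamma)$ and $\Omega(\Gamma)=\Sp^n\setminus\Lambda(\Gamma)$, is {\it convex cocompact} if $(\Hy^{n+1}\cup\Omega(\Gamma))/\Gamma$ is compact. If $\Gamma$ is also torsion free (possibly trivial), then $\Hy^{n+1}/\Gamma$ is called a convex cocompact hyperbolic manifold, with {\it conformal boundary} $\Omega(\Gamma)/\Gamma$.

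Our main result is the following.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+p}$, $n\ge3$, be a conformal immersion of a compact conformally flat manifold. Assume that $p\le n-3$, or that $p=n-2$ and $M^n$ is Kleinian. Then $M^n$ is the conformal boundary of a convex cocompact hyperbolic manifold $N^{n+1}=\Hy^{n+1}/\Gamma$, and there is an isometric immersion
$$
F\colon N^{n+1}\to\Hy^{n+p+1}
$$
of class $C^{1,1}_{\rm loc}$ that extends continuously to $M^n$ by $f$. Moreover, $\Hy^{n+1}$ is a disjoint union of convex hulls of subsets of $\Omega(\Gamma)$, on each of which the lift of $F$ agrees with a totally geodesic isometric embedding of $\Hy^{n+1}$.
\end{theorem}

Thus the conformal immersion is the trace at infinity of a developable isometric one, with the same codimension. The theorem fails for $p=n-1$. Indeed, the Clifford torus in $\Sp^{2n-1}$ is the Kleinian manifold $\R^n/\mathbb Z^n$, whose holonomy is parabolic.

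\medskip

Theorem \ref{main} restricts the topology throughout its range of codimensions.

\begin{corollary}\label{top}
Under the assumptions of Theorem \ref{main}, $\pi_1(M)\cong\Gamma$ is a torsion free word hyperbolic group of cohomological dimension at most $p$, the limit set $\Lambda(\Gamma)$ has topological dimension at most $p-1$, and $\pi_k(M)=0$ for $2\le k<n-p$.
\end{corollary}

In particular $H_k(M)=0$ for $p<k<n-p$, as in \cite{m2}. If the dimension is allowed to vary, the fundamental groups are determined completely.

\begin{corollary}\label{groups}
A group is the fundamental group of a compact conformally flat submanifold $M^n\to\R^{n+p}$, for some $n$ and some $p\le n-3$, if and only if it is isomorphic to a torsion free convex cocompact M\"obius group.
\end{corollary}

A normal vector $\eta$ at a point is a {\it principal normal of multiplicity $k$} if the nullity of $\alpha-\<\,,\,\>\eta$ has dimension $k>0$, where $\alpha$ is the second fundamental form. For $p\le n-3$ there is one of multiplicity at least $n-p$ at each point, for algebraic reasons \cite{m2}. For $p=n-2$ this is no longer so. For instance, there are many local conformally flat hypersurfaces of $\R^4$ with three distinct principal curvatures; see \cite{su}, and \cite{dov} for higher dimensions. None of them is part of a compact Kleinian one:

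\begin{corollary}\label{critical}
A compact conformally flat submanifold $M^n\to\R^{2n-2}$, $n\ge3$, has a principal normal of multiplicity at least two at every point if and only if $M^n$ is Kleinian. In particular, a conformal immersion of $\Sp^3$ into $\R^4$ has at most two distinct principal curvatures at each point.
\end{corollary}

One step in the proof of Theorem \ref{main} is an intrinsic criterion for a manifold to be Kleinian. It should be compared with that of Schoen and Yau \cite{sy}, but it puts no condition on the scalar curvature.

\begin{theorem}\label{dev}
Let $M^n$, $n\ge3$, be a compact conformally flat Riemannian manifold whose Schouten tensor has at least two positive eigenvalues, counted with multiplicity, at each point. Then the developing map $\tilde M^n\to\Sp^n$ of its universal cover is injective.
\end{theorem}

One positive eigenvalue is not enough, as the product of a circle and a compact hyperbolic manifold shows.

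\medskip

We turn to the isometric counterpart of Theorem \ref{main}. An {\it ovaloid} is a smooth hypersurface that bounds a compact convex body and has definite second fundamental form.

\begin{theorem}\label{oval}
Let $M^n\subset\R^{n+1}$, $n\ge2$, be an ovaloid bounding the body $\Cb$, and let $f\colon M^n\to\R^{n+p}$ be an isometric immersion with $p\le n-1$. Then
$$
|f(x)-f(y)|\le|x-y|\quad\mbox{for all }x,y\in M^n,
$$
and $f$ has a unique extension to a $C^1$ isometric immersion $F\colon\Cb\to\R^{n+p}$. The extension is of class $C^{1,1}_{\rm loc}$ in the interior, and $\Cb$ is a disjoint union of convex hulls of subsets of $M^n$, on each of which $F$ is affine.
\end{theorem}

For $n=2$ this is Cohn-Vossen's theorem \cite{cv}. For $p\le n-2$, local extensions along an open dense subset were known; see \cite{dt} and \cite{fg}. The global problem for round spheres in codimension two was studied by Whitt \cite{wh} and Moore \cite{m4}. For $p=n-1$ the local statement is false, since open subsets of $\Sp^n$ have isometric immersions into $\R^{2n-1}$ without {\it weak-umbilic} points \cite{m1}, that is, points with a unit normal whose shape operator is the identity. The proof of Theorem \ref{oval} shows that, for an isometric immersion of the whole $\Sp^n$ into $\R^{2n-1}$, every point is weak-umbilic.

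\medskip

The proofs do not decompose $M^n$ according to ranks. A maximum principle first shows that chords are not lengthened. This produces a Lipschitz field of osculating isometries, and a degree argument shows that the convex hulls of its level sets fill the interior. The chord inequality then makes the resulting extension single valued and regular. As in \cite{ft}, the light cone turns the conformal problem into an isometric one, so the next section treats both cases together.

Several tools come from earlier work. Flat bilinear forms are due to Moore \cite{m1}, and the one in Claim~1 below is a version of a form used in \cite{df2}. Applying Otsuki's lemma at an extremum is classical; compare \cite{ja} and \cite{m3}. Comparison of distance functions by the maximum principle appears in Pogorelov's work on convex surfaces \cite{po}. The barycentric identity in Claim~3 is the one behind Kirszbraun's theorem, Claim~4 is in the spirit of the $C^{1,1}$ estimate in \cite{cns}, and the partition into convex hulls resembles the one in \cite{kp}.

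We do not know whether the Kleinian assumption is needed for $p=n-2$, whether the extensions are always smooth in the interior, or whether the bound on $p$ in Theorem \ref{oval} is optimal. Pairs in which both codimensions are arbitrary are not treated here.

\section{Isometric pairs that do not lengthen chords}

The goal of this section is Proposition \ref{ext}, from which both extensions will be obtained.

\subsection{Bilinear forms}

Let $W$ be a vector space with a nondegenerate inner product. A bilinear form $\phi\colon V\times U\to W$ is {\it flat} if $\<\phi(X,u),\phi(Y,v)\>=\<\phi(Y,u),\phi(X,v)\>$ for all arguments. Its {\it nullity} is $\N(\phi)=\{X:\phi(X,\cdot)=0\}$. We need two known facts.

\begin{lemma}[Otsuki \cite{ot}]\label{otsuki}
Let $\beta\colon V\times V\to W$ be symmetric, with $W$ Euclidean and $\dim V\ge2$. If $\<\beta(X,X),\beta(Y,Y)\><|\beta(X,Y)|^2$ for all linearly independent $X,Y$, then $\dim W\ge\dim V-1$.
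\end{lemma}

\begin{lemma}[Moore \cite{m1}]\label{moore}
Let $\phi\colon V\times U\to W$ be flat, and let $u\in U$ maximize the rank of $\phi(\cdot,u)$. If $\phi(Z,u)=0$, then $\phi(Z,U)\subset\phi(V,u)\cap\phi(V,u)^\perp$. In particular, $\dim\N(\phi)\ge\dim V-\dim W$ if $W$ is Euclidean.
\end{lemma}

The next lemma is a variant of Moore's diagonalization theorem in \cite{m1}.

\begin{lemma}\label{null}
Let $B\colon V\times V\to W$ be symmetric and flat, with $W$ Lorentzian and $\dim W\le\dim V$. Assume that $\<B,e\>$ is positive definite for some $e\in W$, and that no $B(X,X)$ is timelike. Then there is $Z\ne0$ such that $B(Z,Z)$ is orthogonal to the image of $B$.
\end{lemma}

\begin{proof}
The expression $\<B(\cdot,\cdot),B(\cdot,\cdot)\>$ is symmetric in its four arguments. Let $X$ maximize the rank of $B(\cdot,X)$. If $B(Z,X)=0$ for some $Z\neq0$, then Lemma \ref{moore} gives $\<B(Z,Z),B(Y,Y')\>=\<B(Z,Y),B(Z,Y')\>=0$, as required.

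Otherwise $B(\cdot,X)$ is an isomorphism, and $B(Y\circ Y',X)=B(Y,Y')$ defines a commutative product on $V$. Since
$$
\<B(Y\circ Y',Y''),B(Z,X)\>=\<B(Y,Y'),B(Y'',Z)\>
$$
for all $Z$, the vector $B(Y\circ Y',Y'')$ is symmetric in $Y,Y',Y''$. Hence the multiplication operators commute and are self-adjoint for $\<B,e\>$. Let $\{X_i\}$ be a basis of common eigenvectors. For $i\ne j$, the product $X_i\circ X_j$ is a multiple of both factors, so $B(X_i,X_j)=0$. The vectors $B(X_i,X_i)$ then form an orthogonal basis of $W$. One of them is timelike, a contradiction.
\end{proof}

\begin{lemma}\label{lip}
Let $\alpha,\alpha'\colon V\times V\to W$ be symmetric, with $V$ and $W$ Euclidean. Assume that $\beta=\alpha-\<\,,\,\>\eta$ satisfies $\dim\N(\beta)\ge2$, and that $\beta'=\alpha'-\<\,,\,\>\eta'$ is flat. Then $|\eta-\eta'|\le3\epsilon$, where $\epsilon$ is the maximum of $|\alpha-\alpha'|$ on pairs of unit vectors.
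\end{lemma}

\begin{proof}
Set $\theta=\eta-\eta'$ and take orthonormal $Z_1,Z_2\in\N(\beta)$. Then $\beta'(Z_i,Z_j)=\delta_{ij}\theta+e_{ij}$ with $|e_{ij}|\le\epsilon$. Flatness gives $\<\theta+e_{11},\theta+e_{22}\>=|e_{12}|^2$, so $|\theta|^2\le2\epsilon|\theta|+2\epsilon^2$.
\end{proof}

\subsection{Construction of the extension}

We write $\Le^{m+2}=\R\times\R^{m+1}$ for Lorentz space, with the first factor timelike. In Euclidean or Lorentz space we set $Q(u)=\<u,u\>$, while $|u|$ always denotes the Euclidean norm of the coordinates. The map $\pi(t,ty)=y$ sends the future light cone onto $\Sp^m$, and it identifies the hyperboloid $\Hy^{m+1}$ with the open unit ball (the Klein model). M\"obius transformations of $\Sp^m$ are identified with the linear isometries of $\Le^{m+2}$ that preserve the future cone.

We consider immersions $\iota\colon\Omega\to V$ and $\va\colon\Omega\to V'$ that induce the same Riemannian metric, in one of the following two cases.
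\begin{itemize}
\item[(E)] $V=\R^{n+1}$, the space $V'$ is Euclidean, $\Omega$ is an ovaloid bounding a body $\Cb$, and $\iota$ is the inclusion. Here we let $O$ be the interior of $\Cb$, and $\pi$ the identity.
\item[(L)] $V=\Le^{n+2}$, the space $V'$ is Lorentzian, $\Omega\subset\Sp^n$ is open and nonempty, $\iota(x)$ is a positive multiple of $(1,x)$, and $\va$ takes values in the future light cone. Here we let $\Cb$ be the closed unit ball of $\R^{n+1}$, and $O\subset V$ the set of future timelike vectors.
\end{itemize}

\begin{definition}
The pair $\{\iota,\va\}$ is {\it short} if $Q(\va(x)-\va(y))\le Q(\iota(x)-\iota(y))$ for all $x,y\in\Omega$. An {\it osculating field} is a locally Lipschitz family of linear isometric embeddings $E_x\colon V\to V'$, $x\in\Omega$, such that at each $x$
$$
E_x\circ\iota_*=\va_*\quad\mbox{and}\quad \Ima(\alpha^\va-E_x\circ\alpha^\iota)\perp\Ima E_x.
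$$
Here $\alpha^\va$ and $\alpha^\iota$ are the second fundamental forms. In case (L) we also require $E_x\iota(x)=\va(x)$.
\end{definition}

Notice that $(\Ima E_x)^\perp$ is positive definite in both cases. We set
$$
T_x(z)=\va(x)+E_x(z-\iota(x)),
$$
so that $T_x=E_x$ in case (L). The level sets of $x\mapsto T_x$ will be called {\it leaves}, although they need not be manifolds.

A curve $c$ with $Q(c')=1$ satisfies
\begin{equation}\label{chord}
Q(c(t)-c(0))=t^2-\tfrac1{12}Q(c''(0))\,t^4+O(t^5).
\end{equation}
Applying this to geodesics, we see that a short pair satisfies
\begin{equation}\label{infshort}
Q(\alpha^\va(X,X))\ge Q(\alpha^\iota(X,X))\quad\mbox{for all }X\in T\Omega.
\end{equation}

\begin{proposition}\label{ext}
Let $\{\iota,\va\}$ be a short pair with an osculating field $E$, and let $\dim V'-\dim V<n$. In case {\rm(L)}, assume also that $E\colon\Omega\to{\rm Hom}(V,V')$ is proper, and that the diameter of the leaf through $x$ tends to zero as $x$ leaves the compact subsets of $\Omega$. Then:
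\begin{itemize}
\item[$(i)$] Each interior point of $\Cb$ lies in the convex hull of exactly one leaf.
\item[$(ii)$] For $z\in O$ set $G(z)=T_x(z)$, where $x$ belongs to the leaf determined by $\pi(z)$. Then $G\colon O\to V'$ is of class $C^{1,1}_{\rm loc}$, and $dG(z)=E_x$.
\item[$(iii)$] If interior points $y_k$ of $\Cb$ converge to $x\in\Omega$, then the leaves they determine contain points $x_k$ that converge to $x$.
\end{itemize}
\end{proposition}

\begin{proof}
We proceed by four claims.

\claim{1}{The differential of $x\mapsto T_x$ has rank less than $n$ almost everywhere.}

At a point where $E$ is differentiable, the equation $E\iota_*=\va_*$ gives
$$
dE(X)\iota_*Y=\alpha^\va(X,Y)-E\alpha^\iota(X,Y).
$$
In case (L) we also have $dE(X)\iota=0$. Thus the skew-symmetric form $(u,v)\mapsto\<dE(X)u,Ev\>$ vanishes for all $u$ in a hyperplane of $V$, and so it vanishes identically. The identity $d(b\,da)=db\wedge da$ holds in the sense of distributions for Lipschitz functions $a,b$. Taking the exterior derivative of $\<dE\,u,Ev\>=0$, we find that $(X,u)\mapsto dE(X)u$ is flat almost everywhere. It takes values in $(\Ima E)^\perp$, so by Lemma \ref{moore} there is $X\ne0$ with $dE(X)=0$. Then $dT(X)z=dE(X)(z-\iota)=0$ for all $z$.

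\claim{2}{The convex hulls of the leaves cover the interior of $\Cb$.}

Suppose that an interior point $y$ is not covered. Each leaf $K$ is compact. If $y_K$ is the point of its convex hull closest to $y$, then $\<y_K-y,x-y\>>0$ for $x\in K$. Regard $T$ as a proper map from $\Omega$ to the vector space of affine maps, and let $T_K$ be its value on $K$. By properness there is an open ball $U_K$ about $T_K$, of radius at most one, such that
$$
\<y_K-y,x-y\>>0\quad\mbox{and}\quad{\rm dist}(x,K)\le(1+|T_K|)^{-1}\quad\mbox{whenever }T_x\in U_K.
$$
Choose a smooth locally finite partition of unity $\{\chi_j\}$ on $\bigcup U_K$, with $\chi_j$ supported in $U_{K_j}$. Define $v\colon\partial\Cb\to\R^{n+1}$ by
$$
v(x)=\sum_j\chi_j(T_x)\,y_{K_j}\ \mbox{ for }x\in\Omega,\qquad v(x)=x\ \mbox{ for }x\notin\Omega.
$$
When $x$ leaves the compact subsets of $\Omega$, so do the leaves $K_j$ that occur in the sum. Their diameters and their distances to $x$ tend to zero, and hence $v$ is continuous.

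Since $\<v(x)-y,x-y\>>0$, the map $(v-y)/|v-y|\colon\partial\Cb\to\Sp^n$ is homotopic to the radial projection from $y$, so it is onto. By Claim~1 and the area formula, it sends $\Omega$ to a set of measure zero. On the other hand, the image of $\partial\Cb\setminus\Omega$ misses the radial projection of $\Omega$, which is open and nonempty. This contradiction proves the claim.

\medskip

Set $\Sigma=\Omega$ in case (E), and $\Sigma=\{t\iota(x):t>0,\ x\in\Omega\}$ in case (L). In the latter case we regard $\va,E,T$ as defined on $\Sigma$, with values $t\va(x),E_x,T_x$ at $t\iota(x)$. Then $\Sigma$ is a hypersurface of $V$, and the following hold in both cases.
\begin{itemize}
\item[(a)] The map $\va-T_u|_\Sigma$ and its differential vanish at $u$, and its second derivatives at $u$ are orthogonal to $\Ima E_u$.
\item[(b)] $Q(\va(u)-\va(u'))\le Q(u-u')$ for all $u,u'\in\Sigma$.
\item[(c)] If $z\in O$ and $u\in\Sigma$, then $z-u$ is not tangent to $\Sigma$ at $u$.
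\item[(d)] For each compact $O_0\subset O$ there is a compact $\Sigma_0\subset\Sigma$ such that every $z\in O_0$ is a convex combination of points of $\Sigma_0$ at which $T$ has a common value.
\end{itemize}
For (d) in case (L), notice that a leaf whose convex hull meets $\pi(O_0)$ has diameter bounded below, so it lies in a fixed compact subset of $\Omega$. We lift its points to the points of $\Sigma$ that have the same first coordinate as $z$.

\claim{3}{The value $G(z)$ does not depend on the choice of a leaf whose convex hull contains $\pi(z)$, and $G$ is continuous.}

Let $z=\sum a_iu_i$ and $z'=\sum b_ju_j'$ be convex combinations as in (d), with common values $T$ and $T'$. Set $w=Tz$ and $w'=T'z'$. We have the identity
\begin{equation}\label{bary}
\sum a_iQ(u-u_i)=Q(u-z)+\sum a_iQ(u_i-z),
\end{equation}
and the analogous one for $w=\sum a_i\va(u_i)$. As $Q(\va(u_i)-w)=Q(u_i-z)$, it follows from (b) that
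\begin{equation}\label{psi}
\psi(u):=Q(u-z)-Q(\va(u)-w)\ge0\quad\mbox{for all }u\in\Sigma.
\end{equation}
Averaging in the same way over the points $u'_j$ gives
\begin{equation}\label{Phi}
\Phi:=\sum b_j\psi(u_j')=Q(z'-z)-Q(w'-w)\ge0.
\end{equation}
In case (E) this says that $G$ is well defined and $1$-Lipschitz. In case (L), the vectors $w,w'$ are future timelike, with $Q(w)=Q(z)$ and $Q(w')=Q(z')$, and \eqref{Phi} reads $-\<w,w'\>\le-\<z,z'\>$. Hence $G$ is well defined and homogeneous of degree one, and it restricts to a $1$-Lipschitz map between the hyperboloids.

\claim{4}{Let $O_0\subset O$ be compact. There is a constant $C$ such that, if $z,z'\in O_0$ are sufficiently close and $E'$ is the linear part of $T'$, then}
\begin{equation}\label{c11}
|G(z)-G(z')-E'(z-z')|\le C|z-z'|^2.
\end{equation}

All constants below are uniform for $z,z'\in O_0$, by (d). Decompose the vector on the left as
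$$
w-T'z=E'e+m,\qquad e\in V,\quad m\perp\Ima E'.
$$
Setting $r=\va-T'|_\Sigma$, we have
\begin{equation}\label{psi2}
\begin{split}
\psi(u)={}&2\<e,u-z\>-Q(e)-Q(m)\\
&-2\<r(u),E'(u-z-e)-m\>-Q(r(u)).
\end{split}
\end{equation}
Since $r(u_j')=0$, we obtain $\Phi=2\<e,z'-z\>-Q(e)-Q(m)$. Put $d=|z-z'|$ and $s=|e|+|m|+\Phi^{1/2}$. As $|m|^2\le CQ(m)$, it follows that
\begin{equation}\label{s1}
s^2\le C(d\,|e|+|e|^2).
\end{equation}
Moreover, $s\to0$ uniformly as $d\to0$, by Claim~3.

Among the points $u'_j$ choose one, $u'$, with $\psi(u')\le\Phi$. We use coordinates on $\Sigma$ centered at $u'$, obtained by translation from a finite atlas of a neighborhood of $\Sigma_0$. By (a) and \eqref{psi2}, at $u'$ we have
$$
d\psi(X)=2\<e,X\>,\qquad |d^2\psi|\le Cs,\qquad 2\<e,u'-z'\>=\psi(u')-\Phi.
$$
The first and last equations, together with (c), give $|e|\le C(|d\psi(u')|+\Phi)$.

By \eqref{psi}, the function $\psi$ is nonnegative, and it is uniformly bounded in $C^4$ on a coordinate ball of fixed radius. The cubic terms cancel in the expansion
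$$
0\le8\psi(h)+\psi(-2h)=9\psi(0)+6\,d\psi(h)+6\,d^2\psi(h,h)+O(|h|^4).
$$
We may assume $s>0$. Taking $h$ opposite to the gradient, with $|h|=s^{1/2}$, we get $|d\psi(u')|\le Cs^{3/2}$. Therefore $|e|\le Cs^{3/2}$, and \eqref{s1} becomes $s^2\le C(d\,s^{3/2}+s^3)$. For small $d$ the last term can be absorbed, and so $s\le Cd^2$. This proves the claim.

\medskip

By \eqref{c11}, $G$ is differentiable and $dG(z')=E'$. Thus $z'$ determines $T'$, which completes the proof of $(i)$. Applying \eqref{c11} to the pairs $(z+h,z)$, $(z+h,z')$ and $(z,z')$, with $|h|=|z-z'|$, shows that $dG$ is locally Lipschitz. This gives $(ii)$. For $(iii)$, take an affine function $\ell$ that vanishes at $x$ and is positive on $\Cb\setminus\{x\}$. The leaf determined by $y_k$ contains a point $x_k$ with $\ell(x_k)\le\ell(y_k)$, and hence $x_k\to x$.
\end{proof}

\section{The main result}

We first prove Theorem \ref{dev}. Then we check the hypotheses of Proposition \ref{ext} for the light cone representatives of the developing map and of $f$.

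\subsection{The developing map}

Let $(M^n,g)$, $n\ge3$, be compact and conformally flat. Its Schouten tensor $P$ is determined by $\sec(X,Y)=P(X,X)+P(Y,Y)$ for orthonormal $X,Y$. Let $\delta$ be a conformal local diffeomorphism from a covering space of $M^n$ to $\Sp^n$, for instance the developing map \cite{ku}. Write $g=e^{2\omega}\delta^*g_{\Sp^n}$. Then $\iota=e^\omega(1,\delta)$ is an isometric immersion into the light cone of $\Le^{n+2}$. Let $\nu$ be its null normal field with $\<\iota,\nu\>=-1$. From $\<\alpha^\iota,\iota\>=-g$ and the Gauss equation we obtain
\begin{equation}\label{frame}
\alpha^\iota=g\,\nu-P\,\iota,\qquad d\nu=-\iota_*\circ P.
\end{equation}
Given $b\in\Sp^n$, set $\sigma=-\<(1,b),\iota\>$ and $\tau=-\<(1,b),\nu\>$. Both functions are nonnegative, and $\sigma$ vanishes exactly on the discrete set $\delta^{-1}(b)$. Since $(1,b)$ is null, \eqref{frame} gives
\begin{equation}\label{sigma}
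|\nabla\sigma|^2=2\sigma\tau,\qquad\hess\sigma=\tau g-\sigma P,\qquad\nabla\tau=-P\nabla\sigma.
\end{equation}
In particular, $\hess\sigma=-\sigma P$ at a critical point with $\sigma>0$. Under the assumption of Theorem \ref{dev}, there is thus no mountain pass between two zeros of $\sigma$. As $\sigma$ is not known to be proper, we need a uniform version of this observation.

\begin{proof}[Proof of Theorem \ref{dev}]
Suppose that $\delta(y_1)=\delta(y_2)=b$ with $y_1\ne y_2$. Let $c$ be the infimum of $\max_\gamma\sigma$ over all paths $\gamma$ in $\tilde M$ from $y_1$ to $y_2$. Every such path crosses a fixed small sphere around $y_1$, so $c>0$.

By compactness of $M$, there is $\kappa>0$ such that $P$ has two eigenvalues larger than $5\kappa$ everywhere. Call a plane $\Pi\subset T_y\tilde M$ {\it admissible} if $P-5\kappa g$ is positive definite on it. The admissible planes form an open set. Those at a given point form a nonempty connected set, because they can be deformed linearly into the positive eigenspace of $P-5\kappa g$.

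For admissible $\Pi$, write $v=v'+v''$ with $v'\in\Pi$ and $v''\perp\Pi$. Then $P(v,v)\ge4\kappa|v'|^2-C|v''|^2$ for a uniform constant $C$. By \eqref{sigma}, both $|\nabla(\sigma+\tau)|$ and $|\nabla^3\sigma|$ are bounded by a constant multiple of $\sigma+\tau$. For $|v|\le1$, the remainder in the second order Taylor formula for $\sigma(\exp_yv)$ is therefore at most $C(\sigma+\tau)(y)|v|^3$. Hence there are $r,C_1>0$, independent of $y$ and $\Pi$, such that
\begin{equation}\label{taylor}
\sigma(\exp_yv)\le h(v):=\sigma+d\sigma(v)+\tau|v|^2+\sigma\,(C_1|v''|^2-\kappa|v'|^2)
\end{equation}
whenever $|v'|,|v''|<r$. The coefficients of $h$ are evaluated at $y$. Set
$$
\mathcal O_{y,\Pi}=\{v:\ |v'|<r,\ |v''|<r,\ h(v)<c\}.
$$

\claim{1}{The set $\mathcal O_{y,\Pi}$ is connected or empty.}

We use that the domain of an open continuous map with connected image and connected fibers is connected. Write $h=h_1(v')+h_2(v'')$. The function $h_2$ is convex, so the projection $v\mapsto v'$ has convex fibers on $\mathcal O_{y,\Pi}$. Its image is the intersection of the disc $|v'|<r$ with a strict sublevel set of $h_1$. The quadratic part of $h_1$ is a multiple of $|v'|^2$. Hence that sublevel set, if nonempty, is a round disc, a half-plane, the complement of a closed round disc or of a point, or the whole plane. In each case the intersection is connected or empty.

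\claim{2}{There is $\epsilon>0$ such that $\mathcal O_{y,\Pi}\ne\emptyset$ whenever $\sigma(y)<c+\epsilon$.}

If $\sigma(y)<c$, take $v=0$. Assume that $c\le\sigma(y)\le2c$. If $\tau\le\kappa c/2$, choose $v\in\Pi$ with $|v|=r/2$ and $d\sigma(v)\le0$. Then $h(v)\le\sigma-\kappa cr^2/8$. If $\tau>\kappa c/2$, take $v=-s\nabla\sigma/\tau$. By \eqref{sigma}, $|v|^2=2s^2\sigma/\tau\le8s^2/\kappa$ and
$$
h(v)\le\sigma\,(1-2s+2s^2+8C_1s^2/\kappa).
$$
For a small $s>0$, independent of $y$ and $\Pi$, we get $|v|<r$ and $h(v)\le\sigma-sc$. Thus $\epsilon=\min\{c,\,sc,\,\kappa cr^2/8\}$ works.

\medskip

By the definition of $c$, the points $y_1$ and $y_2$ lie in one component $Y$ of $\{\sigma<c+\epsilon\}$. Consider the triples $(y,\Pi,v)$ with $y\in Y$, $\Pi$ admissible and $v\in\mathcal O_{y,\Pi}$. They form an open subset of a fiber bundle over $Y$, which is connected by the two claims. It therefore contains a path from some $(y_1,\Pi_1,0)$ to some $(y_2,\Pi_2,0)$. By \eqref{taylor}, the map $(y,\Pi,v)\mapsto\exp_yv$ takes it to a path from $y_1$ to $y_2$ along which $\sigma<c$. This contradicts the definition of $c$.
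\end{proof}

For a Kleinian manifold $\Omega/\Gamma$ we take $\delta$ to be the inclusion of $\Omega$. Then $\iota$ and $\nu$ are $\Gamma$-equivariant.

\begin{lemma}\label{proper}
If $M^n=\Omega/\Gamma$ is compact and Kleinian, then $\omega(x)\to+\infty$ as $x$ leaves the compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Since $\Gamma$ acts properly discontinuously on $\Omega$, it is discrete and $\Omega\subset\Omega(\Gamma)$. Let $D\subset\Omega$ be compact with $\Gamma D=\Omega$, and write $\gamma^{-1}(1,0)=t_\gamma(1,y_\gamma)$ for $\gamma\in\Gamma$. As $\gamma$ leaves the finite subsets of $\Gamma$, we have $t_\gamma\to\infty$, and $y_\gamma$ accumulates only on $\Lambda(\Gamma)$. Hence
$$
e^{\omega(\gamma x)}=-\<(1,0),\gamma\iota(x)\>=t_\gamma\,e^{\omega(x)}(1-\<y_\gamma,x\>)
$$
tends to infinity uniformly for $x\in D$.
\end{proof}

\subsection{The chord inequality}

From now on we regard the conformal immersion $f$ as a map into the unit sphere $\Sp^{n+p}$. We denote its induced metric by $g$ and its second fundamental form in the sphere by $\alpha$. If $M^n=\Omega/\Gamma$, we lift $f$ to $\Omega$ and set $\va=(1,f)$. Then $\{\iota,\va\}$ is a pair as in case (L).

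\begin{proposition}\label{short}
If $M^n=\Omega/\Gamma$ is compact and Kleinian and $p\le n-2$, then the pair $\{\iota,\va\}$ is short. Equivalently,
\begin{equation}\label{schwarz}
|f(x)-f(y)|^2\le e^{\omega(x)+\omega(y)}|x-y|^2\quad\mbox{for all }x,y\in\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$. The quotient of the two sides of \eqref{schwarz} is
$$
u=\frac{\<\va,\va(y)\>}{\<\iota,\iota(y)\>}.
$$
It extends continuously by $u(y)=1$, and by Lemma \ref{proper} it tends to zero outside the compact subsets of $\Omega$. Suppose that $\max u>1$, and choose $1<t<\max u$. The set $R=\{u\ge t\}$ is compact, and both $\<\va,\va(y)\>$ and $\<\iota,\iota(y)\>$ are negative on it. Take a spacelike vector $a$ so close to $\iota(y)$ that $\<\iota,a\><0$ on $R$, and that $u_a=\<\va,\va(y)\>/\<\iota,a\>$ attains its maximum over $R$ at an interior point $x_0$.

Recall that the section of the light cone by a hyperplane $\<\cdot,w\>=-1$ has constant curvature $-Q(w)$, and is a Euclidean space if $w$ is null. Thus, near $x_0$, the metric $g_1=\<\va,\va(y)\>^{-2}g$ is induced by an immersion into $\R^{n+p}$, while $g_2=\<\iota,a\>^{-2}g$ has constant curvature $-Q(a)<0$. Since $g_1=u_a^{-2}g_2$, at $x_0$ we have
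$$
u_a^{-2}\sec_{g_1}(X,Y)=-Q(a)+\hess(\log u_a)(X,X)+\hess(\log u_a)(Y,Y)<0
$$
for all $g_2$-orthonormal $X,Y$. The Gauss equation and Lemma \ref{otsuki} give $p\ge n-1$, a contradiction.
\end{proof}

\subsection{The hyperbolic extension}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P$ has at most one positive eigenvalue at some point. Then $\sec\le0$ on a hyperplane of the tangent space, and Lemma \ref{otsuki} applied to the restriction of $\alpha$ gives $p\ge n-2$. So if $p\le n-3$, Theorem \ref{dev} shows that $M^n$ is Kleinian. In all cases we may therefore fix an arbitrary Kleinian presentation $M^n=\Omega/\Gamma$. The pair $\{\iota,\va\}$ is short by Proposition \ref{short}.

\medskip\noindent{\it $i)$ The osculating field.}
At each point, give $T^\perp_fM\oplus\R^2$ the Lorentzian form $(\xi,a,b)\mapsto|\xi|^2-2ab$. This space has dimension $p+2\le n$, and
$$
B=(\alpha,\ g,\ P-\tfrac12g)
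$$
is flat by the Gauss equation. Since $\alpha^\va=(0,\alpha-gf)$, it follows from \eqref{frame} and \eqref{infshort} that, for unit $X$,
\begin{align*}
\<B(X,X),B(X,X)\>&=|\alpha(X,X)|^2+1-2P(X,X)\\
&=Q(\alpha^\va(X,X))-Q(\alpha^\iota(X,X))\ge0.
\end{align*}
By Lemma \ref{null}, there is a unit $Z$ such that $B(Z,Z)$ is orthogonal to the image of $B$. In particular this vector is null, so it has the form $(\eta,1,|\eta|^2/2)$. The orthogonality says that
\begin{equation}\label{P}
P=\<\alpha,\eta\>+\tfrac12(1-|\eta|^2)\,g.
\end{equation}
By \eqref{P} and the Gauss equation, $\beta=\alpha-g\eta$ is flat. Lemma \ref{moore} then yields
\begin{equation}\label{mult}
\dim\N(\beta)\ge n-p\ge2.
\end{equation}
Lemma \ref{lip}, applied in smooth local orthonormal frames, shows that $\eta$ is unique and locally Lipschitz.

The vector $\mu=\frac12(1,-f)+(0,\eta)+\frac12|\eta|^2\va$ is null and normal to the immersion $\va$, and $\<\mu,\va\>=-1$. Hence
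$$
E\iota=\va,\qquad E\circ\iota_*=\va_*,\qquad E\nu=\mu
$$
defines a locally Lipschitz family of isometric embeddings $\Le^{n+2}\to\Le^{n+p+2}$. By \eqref{frame} and \eqref{P},
$$
\alpha^\va-E\alpha^\iota=(0,\beta)+\<\beta,\eta\>\va.
$$
This is orthogonal to $\va$, to $\mu$ and to the image of $\va_*$. Thus $E$ is an osculating field.

Applying the Lorentzian adjoint of $E_x$ to $E_x\iota(x)=\va(x)$, we see that the Euclidean operator norm of $E_x$ is at least $e^{\omega(x)}$. So $E$ is proper by Lemma \ref{proper}. If $E_x=E_y$, then equality holds in \eqref{schwarz}, whence $|x-y|^2\le4e^{-\omega(x)-\omega(y)}$. As $\omega$ is bounded below, Lemma \ref{proper} also gives the required condition on the diameters of the leaves.

\medskip\noindent{\it $ii)$ The quotient.}
Proposition \ref{ext} now provides a map $G$, which restricts to a $C^{1,1}_{\rm loc}$ isometric immersion $\Hy^{n+1}\to\Hy^{n+p+1}$. On the convex hull of the leaf through $x$, it agrees with the totally geodesic embedding $E_x$. In the Klein models it extends continuously to $\Omega$ by $f$: with the notation of part $(iii)$,
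$$
\pi\big(E_{x_k}(1,y_k)\big)\to\pi\big(E_x(1,x)\big)=f(x).
$$

The fields $\va$ and $\mu$ are $\Gamma$-invariant, so $E_{\gamma x}\circ\gamma=E_x$ for $\gamma\in\Gamma$. Therefore $\Gamma$ permutes the leaves, and $G\circ\gamma=G$. If $\gamma$ fixes $z\in\Hy^{n+1}$, then $dG(z)\circ\gamma=dG(z)$, and so $\gamma$ is the identity. Thus the discrete group $\Gamma$ is torsion free, and $G$ descends to the required map $F$ on $N=\Hy^{n+1}/\Gamma$.

Finally, let $D\subset\Omega$ be compact with $\Gamma D=\Omega$. The union of the leaves that meet $D$ is compact, because $E$ is proper. Its convex hull is a compact subset of $\Hy^{n+1}\cup\Omega$, whose translates cover $\Hy^{n+1}\cup\Omega$ by part $(i)$. Hence $(\Hy^{n+1}\cup\Omega)/\Gamma$ is compact. It is also open in the connected manifold with boundary $(\Hy^{n+1}\cup\Omega(\Gamma))/\Gamma$. We conclude that $\Omega=\Omega(\Gamma)$ and that $\Gamma$ is convex cocompact.
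\end{proof}

\section{The proofs of Theorem \ref{oval} and Corollaries \ref{top}, \ref{groups} and \ref{critical}}

\begin{proof}[Proof of Theorem \ref{oval}]
Let $\nu$ be the inner unit normal of the ovaloid and $A>0$ its scalar second fundamental form. Let $\alpha$ be the second fundamental form of $f$.

We start with the chord inequality. Fix $y\in M$. The function $\<x-y,\nu(y)\>$ is bounded below on $M$ by a positive multiple of $|x-y|^2$. By \eqref{chord}, the quotient
$$
\frac{|f(x)-f(y)|^2-|x-y|^2}{2\<x-y,\nu(y)\>}
$$
tends to zero as $x\to y$. Suppose that it is positive somewhere. Then it attains a maximum $t>0$ at some $x\ne y$. For $z=y-t\nu(y)$, the function
$$
|\cdot-z|^2-t^2-|f-f(y)|^2
$$
is nonnegative on $M$ and vanishes at $x$. Let $h=\<z-x,\nu(x)\>$, and let $\zeta$ be the component of $f(y)-f(x)$ normal to $f$ at $x$. The gradient vanishes at $x$, so the tangent components of $z-x$ and $f(y)-f(x)$ correspond under $f_*$. The value and the Hessian at $x$ then give
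$$
|\zeta|^2=h^2-t^2\qquad\mbox{and}\qquad\<\alpha,\zeta\>\ge hA.
$$
By strict convexity, $h=\<y-x,\nu(x)\>-t\<\nu(y),\nu(x)\>>-t$. As $h^2\ge t^2$, we must have $h\ge t>0$. Hence $\zeta\ne0$ and $\<\alpha,\zeta/|\zeta|\>\ge cA$, where $c=h/|\zeta|>1$. Let $\alpha_0$ be the component of $\alpha$ orthogonal to $\zeta$. For linearly independent $X,Y$, the Gauss equations give
\begin{multline*}
\<\alpha_0(X,X),\alpha_0(Y,Y)\>-|\alpha_0(X,Y)|^2\\
\le(1-c^2)\big(A(X,X)A(Y,Y)-A(X,Y)^2\big)<0.
\end{multline*}
Lemma \ref{otsuki} yields $p-1\ge n-1$, a contradiction. So the inclusion and $f$ form a short pair as in case (E).

The form $B=(\alpha,A)$ is flat, with values in $T^\perp_fM\oplus\R$ endowed with the Lorentzian form $|\xi|^2-a^2$. This space has dimension $p+1\le n$. By \eqref{infshort} and Lemma \ref{null}, some null vector $(\xi,1)$ is orthogonal to the image of $B$. That is, at each point there is a unit normal $\xi$ with $\<\alpha,\xi\>=A$. Then $\beta=\alpha-A\xi$ is flat and orthogonal to $\xi$, so $\dim\N(\beta)\ge n-p+1\ge2$ by Lemma \ref{moore}. Lemma \ref{lip}, with $A$ as the inner product on $TM$, shows that $\xi$ is unique and Lipschitz. Thus $E|_{TM}=f_*$ and $E\nu=\xi$ define an osculating field.

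Proposition \ref{ext} gives $F$ in the interior of $\Cb$, together with the partition. By part $(iii)$, $F$ and $dF$ extend continuously to $M$ by $f$ and $E$.

For uniqueness, notice that any $C^1$ isometric extension $F'$ is $1$-Lipschitz. Write $z\in\Cb$ as a convex combination $\sum a_ix_i$ of points of one leaf. By \eqref{bary},
$$
|F'(z)-F(z)|^2=\sum a_i\big(|F'(z)-f(x_i)|^2-|z-x_i|^2\big)\le0,
$$
and hence $F'=F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
We keep the notation of the proof of Theorem \ref{main}. By \eqref{P}, we have $P=\frac12(1+|\eta|^2)g$ on $\N(\beta)$, so $P$ has at least $n-p$ positive eigenvalues. For $b\in\Omega$, the function $\sigma$ in \eqref{sigma} is proper on $\Omega$ by Lemma \ref{proper}. It has a nondegenerate minimum at $b$, and at any other critical point its Hessian has at least $n-p$ negative eigenvalues. A Morse function close enough to $\sigma$ in the strong $C^2$ topology is proper and bounded below. It has one critical point of index zero, and all the others have index at least $n-p$. Hence $\Omega$ is $(n-p-1)$-connected. As $n-p\ge2$, this gives $\pi_1(M)\cong\Gamma$ and the assertion on $\pi_k(M)$.

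The group $\Gamma$ acts freely and cocompactly on the contractible manifold $X=\Hy^{n+1}\cup\Omega$, whose boundary is $\Omega$. By Lefschetz duality,
$$
H^k(\Gamma;\mathbb Z\Gamma)\cong H^k_c(X)\cong H_{n+1-k}(X,\Omega)\cong\tilde H_{n-k}(\Omega)=0\quad\mbox{for }k>p.
$$
For a group with a finite classifying space, the cohomological dimension is the largest $k$ with $H^k(\Gamma;\mathbb Z\Gamma)\ne0$; see Chapter VIII in \cite{br}. So it is at most $p$. Finally, a convex cocompact group is word hyperbolic with boundary $\Lambda(\Gamma)$. By \cite{bm}, the boundary of a torsion free word hyperbolic group has dimension one less than the cohomological dimension of the group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
One implication follows from Theorem \ref{main} and Corollary \ref{top}. For the other, let $\Gamma$ be a torsion free convex cocompact M\"obius group of $\Sp^m$. Give $X=\Hy^{m+1}\cup\Omega(\Gamma)$ the smooth structure of the closed Klein ball. By a partition of unity on the compact manifold $X/\Gamma$, there is a smooth equivariant map $u\colon X\to\Le^{m+2}$ of the form $u(y)=u_0(y)(1,y)$ with $u_0>0$. The function $\rho=-Q(u)$ is a defining function for $\partial X$, if this boundary is nonempty.

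We may assume that $\<du,du\>$ is positive definite. Indeed, replacing $u$ by $(1+\lambda\rho)^{-1/2}u$, for a constant $\lambda>0$, changes this form into a positive multiple of
$$
\<du,du\>+t(1-t\rho)\,d\rho^2,\qquad t=\frac{\lambda}{2(1+\lambda\rho)}.
$$
This expression increases with $\lambda$. Where $\rho>0$, it tends to $\rho$ times the hyperbolic metric. Where $\rho=0$, we have $t\to\infty$, and $\<du,du\>$ is positive definite on $\ker d\rho$. By compactness, one large $\lambda$ works everywhere. Nash's theorem \cite{na} now gives an isometric immersion $j\colon(X/\Gamma,\<du,du\>)\to\R^\ell$.

For $k\ge2$ and $n=m+k$, let $\Gamma$ act on $\Le^{n+2}=\Le^{m+2}\times\R^k$ trivially on the second factor. Set
$$
\Omega=\{(y,y')\in\Sp^n\subset\R^{m+1}\times\R^k:\ y\in X\},\qquad v=u_0(y)\,y'.
$$
Then $M^n=\Omega/\Gamma$ is compact and Kleinian. The map $(u,v)$ is an equivariant lift of $\Omega$ to the light cone, so $\<du,du\>+|dv|^2$ represents the conformal structure of $M^n$. Hence $(j,v)\colon M^n\to\R^{\ell+k}$ is a conformal immersion. Its codimension $\ell-m$ does not depend on $k$, and is at most $n-3$ for large $k$. By the preceding proof, $\Omega$ is then simply connected, so $\pi_1(M)\cong\Gamma$.
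\end{proof}

\begin{proof}[Proof of Corollary \ref{critical}]
The multiplicities of principal normals are conformally invariant, so we may work in the unit sphere. If $M^n$ is Kleinian, the assertion is \eqref{mult}. Conversely, let $\eta$ be a principal normal of multiplicity at least two. By the Gauss equation, $\N(\alpha-g\eta)$ is contained in an eigenspace of the Ricci tensor, and hence of $P$. The planes in it have curvature $1+|\eta|^2$, so the corresponding eigenvalue of $P$ is $\frac12(1+|\eta|^2)>0$. If such an $\eta$ exists at every point, then $M^n$ is Kleinian by Theorem \ref{dev}.
\end{proof}

\end{document}
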